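\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Sharp convergence criteria for Ricci flow with boundary]{Sharp convergence criteria for the normalized Ricci flow on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the normalized Ricci flow on a compact surface, with prescribed geodesic curvature $\psi$ on the boundary, converges to the complete hyperbolic metric of the interior. If the surface is not a disk and $\liminf_{t\to\infty}\psi\geq1$, every global solution converges, and the constant $1$ is optimal. If $\psi=\psi(t)$ lies between two positive constants, we give a necessary and sufficient condition on every surface, in terms of an auxiliary flow on a cusp. On the disk, if $\psi(t)\to1$ and $\psi-1\in L^2$, convergent solutions exist exactly when $\int_0^\infty\exp(-6\int_0^t(\psi-1))\,dt<\infty$, so the critical boundary data is $1+\frac1{6t}$. This answers a question of G. Li on all surfaces other than the disk, and on the disk for data depending only on time.
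\end{abstract}

\maketitle

\section{Introduction}

Let $(\Mb,g)$ be a smooth compact connected surface with interior $M$ and boundary $\partial M\neq\emptyset$. Write $K_g$ for the Gauss curvature, $k_g$ for the geodesic curvature of $\partial M$, and $n$ for the outer unit normal. On closed surfaces, Hamilton \cite{Ham} and Chow \cite{Chow} proved that the normalized Ricci flow deforms any metric to one of constant curvature. Brendle \cite{Br} obtained the same result for surfaces with geodesic boundary. For nonzero geodesic curvature, see \cite{CM} for positively curved disks, \cite{CR} for cylinders, and \cite{BCD} for ancient solutions. Giesen and Topping \cite{GT} proved convergence to the hyperbolic metric for instantaneously complete flows, where no boundary values are prescribed.

The interior $M$ carries a unique complete conformal metric $g_{LN}=e^{2u_{LN}}g$ of curvature $-1$, and $u_{LN}$ is called the Loewner--Nirenberg solution \cite{LN}. G. Li \cite{Li1} proposed to reach it by the flow $\partial_t\bar g=-2(K_{\bar g}+1)\bar g$ with $k_{\bar g}=\psi$. For $\bar g=e^{2u}g$ the problem reads
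\begin{equation}\label{flow}
\begin{aligned}
&u_t=e^{-2u}(\Delta_gu-K_g)-1&&\text{in }\Mb\times[0,T),\\
&\partial_nu+k_g=\psi e^u&&\text{on }\partial M\times[0,T),\\
&u|_{t=0}=u_0&&\text{in }\Mb.
\end{aligned}
\end{equation}
We always assume that $u_0\in C^{2+\alpha}(\Mb)$, that $\psi\in C_{loc}^{1+\alpha,\frac{1+\alpha}2}(\partial M\times[0,\infty))$, and that the boundary condition holds at $t=0$. By standard theory (\cite{LSU,Lieb}, see also \cite[Section 6]{Li1}) there is a unique maximal solution of class $C^{2+\alpha,1+\frac\alpha2}$, and it continues as long as $|u|$ stays bounded. A solution is \emph{global} if $T=\infty$. It \emph{converges} if it is global and tends to $u_{LN}$ locally uniformly in $M$; interior estimates then give convergence in $C^\infty_{loc}(M)$. We say that \emph{all large solutions converge} if, for some $N$ depending on $g$ and $\psi$, every solution with $u_0\geq N$ converges.

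The main theorem of \cite{Li1} gives convergence when $u_0\geq u_1(\cdot,0)$ and $\psi\geq k_{e^{2u_1}g}$ for all $t$, together with a growth bound on $\psi$. Here $u_1$ solves a Cauchy--Dirichlet problem whose boundary values increase to infinity, so the hypothesis is implicit. Later, Li \cite[Theorem 1.2, Corollary 1.3]{Li3} found explicit sufficient conditions on the disk, for initial metrics lying above a multiple of a hyperbolic ball; they force $\liminf\psi>1$. Higher dimensional balls are treated in \cite{Li2,Li3}. On the other hand, \cite{Li1} contains examples on the disk with $\psi\to1$ that do not converge. Section 7 of that paper asks for an intrinsic condition on $\psi$, and in particular for a description of the admissible data with $\psi\to1$.

Our first result shows that this failure is special to the disk.

\begin{thm}\label{thmA}
\textup{(a)} If $\psi\leq c<1$ on some arc of $\partial M$ for all large $t$, then no solution converges.

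Suppose instead that $\liminf_{t\to\infty}\min_{\partial M}\psi\geq1$.

\textup{(b)} If $M$ is not a disk, then every global solution converges. Every solution is global if $\chi(M)<0$, or if $\chi(M)=0$ and $\psi\geq0$.

\textup{(c)} If $M$ is a disk and $\psi\geq c>1$ on some arc for all large $t$, then all large solutions converge.
\end{thm}

Thus, if $\psi\to\psi_\infty$ uniformly, convergent solutions require $\psi_\infty\geq1$, and the only case left undecided is the disk with $\psi_\infty\equiv1$. The value $1$ is also critical for the stationary problem, see \cite{LMR}. The largeness assumption in (c) cannot be dropped (Section \ref{secdiv}).

To obtain an exact criterion we introduce an auxiliary problem. Let $0<m\leq1$, and let $\eta\in C^{\frac{1+\alpha}2}_{loc}([0,\infty))$ satisfy
\begin{equation}\label{eta}
m\leq\eta(t)\leq1/m.
\end{equation}
For $x\geq0$ consider
\begin{equation}\label{cusp}
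\begin{aligned}
&W_t=W(WW_{xx}-W_x^2+1),\qquad W_x(0,t)=\eta(t),\\
&W(x,0)=W_0(x):=x+\eta(0)+(1-\eta(0))e^{-x}.
\end{aligned}
\end{equation}
This is the normalized Ricci flow $W^{-2}(dx^2+d\theta^2)$ on the cusp $[0,\infty)\times\mathbb R/\mathbb Z$, with geodesic curvature $\eta$. It does not involve $M$. We fix the solution constructed in Lemma \ref{exist}, and denote its boundary length by $L(t)=1/W(0,t)$.

\begin{thm}\label{thmB}
There is $C=C(m)$ such that for all $t\geq0$,
\[
-C-C\int_0^t(\eta-1)^2\ \leq\ 2\log L(t)-3\int_0^t(\eta^2-1)\ \leq\ C.
\]
\end{thm}

Our main theorem requires neither monotonicity nor the existence of a limit for $\eta$.

\begin{thm}\label{thmC}
Let $\psi=\eta(t)$ for all large $t$, where $\eta$ satisfies \eqref{eta}.

\textup{(a)} Let $M$ be a disk. If $\int_0^\infty L^{-2}dt<\infty$, then all large solutions converge. Otherwise no solution is global.

\textup{(b)} Let $M$ be any other surface, and put $Z(t)=L(t)^2\big(1+\int_0^tL^{-2}\big)$. For every global solution there is $C$ such that
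\[
C^{-1}Z(t)\leq e^{2u}\leq CZ(t)\quad\text{on }\partial M\times[0,\infty).
\]
The solution converges if and only if $Z(t)\to\infty$.
\end{thm}

For example, $\eta\equiv1$ gives $L\equiv1$. In this case no solution on the disk is global, while on any other surface the boundary length grows like $\sqrt t$. In the case left undecided by Theorem \ref{thmA} we have the following explicit statements.

\begin{thm}\label{thmD}
Let $M$ be a disk.

\textup{(a)} If $\psi=\psi(t)\to1$, then a solution converges if and only if it is global.

\textup{(b)} If in addition $\psi-1\in L^2(0,\infty)$, then convergent solutions exist if and only if
\[
\int_0^\infty\exp\Big(-6\int_0^t(\psi(\tau)-1)\,d\tau\Big)dt<\infty,
\]
and in that case all large solutions converge.

\textup{(c)} Let $\psi(z,t)=1+b(z)/t+o(1/t)$ uniformly as $t\to\infty$, with $b\in C(\partial M)$. If $\max b>\frac16$, then all large solutions converge. If $\max b<\frac16$, then no solution is global.
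\end{thm}

Section \ref{seccomp} contains a comparison lemma and the long time existence results, and Section \ref{secdiv} treats divergence. In Section \ref{seccusp} we analyze \eqref{cusp} and prove Theorem \ref{thmB}. The proofs of Theorems \ref{thmA}, \ref{thmC} and \ref{thmD} are completed in Sections \ref{secA}, \ref{secC} and \ref{secD}. Section \ref{secopen} lists what remains open.

\section{A comparison lemma and long time existence}\label{seccomp}

Put $E[u]=u_t+K_{e^{2u}g}+1$ and $k[u]=k_{e^{2u}g}$. These depend only on the family of metrics $e^{2u}g$, so we may change the background metric conformally. A disk will always be the Euclidean unit disk. For metrics written as $w^{-2}g$,
\begin{equation}\label{Ew}
E=-\frac{w_t}w+w\Delta w-|\nabla w|^2+K_gw^2+1,\qquad k=k_gw-\partial_nw.
\end{equation}
A \emph{subsolution} satisfies $E\leq0$ in $M$ and $k\leq\psi$ on $\partial M$. A \emph{supersolution} satisfies the opposite inequalities. We need a local form of \cite[Theorem 3.1]{Li1}.

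\begin{lem}\label{comp}
Let $u$ be a solution on $[t_0,t_1]$, let $\Omega\subset\Mb$ be relatively open, and let $\underline u:\overline\Omega\times[t_0,t_1]\to[-\infty,\infty)$ be continuous. Assume that $\underline u\leq u$ for $t=t_0$ and on $\overline\Omega\setminus\Omega$, and that $\underline u$ is a $C^{2,1}$ subsolution on the set $\{\underline u>u\}$. Then $\underline u\leq u$. The symmetric statement holds for supersolutions with values in $(-\infty,\infty]$.
\end{lem}

\begin{proof}
Let $d=\underline u-u$. Where $d>0$ both functions are bounded. Hence, there, $\partial_nd\leq\psi(e^{\underline u}-e^u)\leq Cd$ on $\partial M$, and
\[
d_t\leq e^{-2\underline u}\Delta d+(e^{-2\underline u}-e^{-2u})(\Delta u-K_g)\leq e^{-2\underline u}\Delta d+Cd\quad\text{in }M.
\]
Choose a smooth $f>0$ with $\partial_nf>Cf$ on $\partial M$. A positive maximum of $e^{-\Lambda t}d/f$ cannot lie on $\partial M$, since there $\partial_nd\geq d\,\partial_nf/f>Cd$. At an interior one, $d_t\geq\Lambda d$ and $\Delta d\leq d\,\Delta f/f$, which is impossible for large $\Lambda$. The proof for supersolutions is the same.
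\end{proof}

The proof only uses a function touching $\underline u$ from above. So it also applies when $\underline u$ is locally a maximum of two subsolutions. It also allows a conical point $\underline u=\underline u(0)+c|z|+o(|z|)$ with $c>0$, where no such touching can occur. For supersolutions, conical points with $c<0$ are allowed.

\begin{lem}\label{long}
Let $T<\infty$.

\textup{(i)} On $[0,T]$, as long as it exists, $u$ has an upper bound depending only on $g$, $T$ and upper bounds for $u_0$ and $\psi$.

\textup{(ii)} For each $N$, if $\min u_0$ is large enough, then $u$ exists on $[0,T]$ and $u\geq N$ there.

\textup{(iii)} If $\chi(M)<0$, or if $\chi(M)=0$ and $\psi\geq0$, then $u$ is global.
\end{lem}

\begin{proof}
Let $r\geq0$ be smooth and equal to the distance to $\partial M$ near $\partial M$. For $B>0$ put
\begin{equation}\label{wpm}
f_\pm(y)=B+1\pm Be^{-y},\qquad w_\pm=\ep f_\pm(r/\ep),\qquad \ep=\ep_0e^{\pm\Lambda t}.
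\end{equation}
The curvature of $w_\pm^{-2}g$ is bounded independently of $\ep\leq1$, and $k=\mp B+O(\ep)$. Since $f_\pm-yf_\pm'\geq1$, we have $\pm\partial_t\log w_\pm\geq\Lambda/(2B+1)$. Take $B$ large, then $\Lambda$ large, then $\ep_0$ small. On $[0,T]$ the function $-\log w_-$ is then a supersolution and $-\log w_+$ is a subsolution. Both tend uniformly to $+\infty$ as $\ep_0\to0$. This gives (i) and (ii).

For (iii), put $c=2\pi\chi(M)/|\partial M|$. By Gauss--Bonnet we can solve $\Delta f=K_g$, $\partial_nf+k_g=c$. The function $f-N-t$ has $E=0$ and $k=ce^{N+t-f}$. For large $N$ it is therefore a subsolution on $[0,T]$ lying below $u$.
\end{proof}

\begin{lem}\label{crit}
Every solution satisfies $u\leq u_{LN}+Ce^{-2t}$, with $C$ depending only on $g$ and an upper bound for $u_0$. A global solution with $\min_{\partial M}u(\cdot,t)\to\infty$ converges.
\end{lem}

\begin{proof}
If $e^{2U}g$ has curvature $-1$, then $U+\frac12\log(1+ce^{-2(t-t_0)})$ has $E=0$ for $t\geq t_0$, for every $c>-1$. Taking $U=u_{LN}$, $t_0=0$ and $c$ large gives the upper bound.

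Next let $U=u_N$ be the solution with boundary value $N$. These functions increase to $u_{LN}$, locally uniformly in $M$. Choose $t_0$ with $u\geq N$ on $\partial M\times[t_0,\infty)$, and take $c$ close to $-1$. Lemma \ref{comp} gives $u\geq u_N-o(1)$ as $t\to\infty$. Now let $N\to\infty$.
\end{proof}

\section{Divergence of the flow}\label{secdiv}

\begin{proof}[Proof of Theorem \ref{thmA}(a)]
We may assume $c>0$. Take a conformal coordinate $z$, with $\operatorname{Im}z\geq0$, centered at an interior point of the arc. On $\Omega=\{\operatorname{Im}z\geq0,\ |z-icR|<R\}$ let
\[
w=\frac{R^2-|z-icR|^2}{2R}\leq\frac R2.
\]
The metric $w^{-2}|dz|^2$ has curvature $-1$, has $k=c$ on the real axis, and blows up on $\overline\Omega\setminus\Omega$. Fix a large $t_0$. For small $R$ this metric dominates $e^{2u}g$ at time $t_0$, and hence at all later times by Lemma \ref{comp}. So $u$ is bounded above near a boundary point, uniformly in $t$, whereas $u_{LN}$ is not.
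\end{proof}

On the disk, small solutions are never global, whatever $\psi$ is. Indeed, let $u_0\leq-N$ with $N$ large. The constant $-N$ is a supersolution on $[0,1]$. By Gauss--Bonnet the area satisfies $A'=2\int_{\partial M}\psi e^u-4\pi-2A\leq-2\pi$ there, while $A(0)\leq\pi e^{-2N}$. Hence the solution ceases to exist before $t=1$.

\section{The flow on the cusp and the asymptotic behavior of its boundary length}\label{seccusp}

In this section constants depend only on $m$, unless indicated otherwise. Put $p=W_x$ and $q=p-1$. Differentiating \eqref{cusp} gives
\begin{equation}\label{peq}
p_t=W^2p_{xx}+p-p^3,\qquad\text{that is,}\qquad q_t=W^2q_{xx}-p(1+p)q.
\end{equation}

\begin{lem}\label{exist}
Problem \eqref{cusp} has a positive solution for all $t\geq0$, with $m\leq W_x\leq1/m$.
\end{lem}

\begin{proof}
Solve the equation on $[0,R]$ with $W_x(R,t)=W_0'(R)$. This is a rotationally symmetric case of \eqref{flow} on a flat annulus. Since $m\leq W_0'\leq1/m$, the maximum principle for \eqref{peq} gives $m\leq p\leq1/m$.

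Fix $T$ and let $R$ be large. On $[0,T]$, Lemma \ref{comp} bounds $W$ from below by the function $w_-$ of \eqref{wpm} with $r=x$. It bounds $W$ from above by $\overline W=\frac2m(x^2+\ep^2)^{1/2}$, where $\ep=e^{8t/m^2}$. Indeed $\overline W(\cdot,0)\geq W_0$, $\overline W_x(0,t)=0$, $\overline W_x(R,t)\geq1/m$, and
\[
\overline W\,\overline W_{xx}-\overline W_x^2+1\leq\frac{8\ep^2}{m^2(x^2+\ep^2)}=\frac{\overline W_t}{\overline W}.
\]
Both bounds are independent of $R$. By local parabolic estimates a subsequence converges as $R\to\infty$.
\end{proof}

Let $\ell(t)=W(0,t)=1/L(t)$ and $a(t)=\big(\int_0^\infty W^{-2}dx\big)^{-1}$. Then
\begin{equation}\label{size}
\ell+mx\leq W\leq\ell+x/m,\qquad m\ell\leq a\leq\ell/m.
\end{equation}
Integrating $(W^{-2})_t=-2(p/W)_x-2W^{-2}$ gives $a'/a=2-2\eta a/\ell$, and so
\begin{equation}\label{aprime}
-2m^{-2}\leq a'/a\leq2.
\end{equation}
Define
\[
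G=\log\frac xW,\qquad\zeta=xG_x=1-\frac{xp}W,\qquad Q=p^2-Wp_x.
\]
The Gauss curvature of the cusp is $-Q$. Direct computation gives
\begin{equation}\label{Geq}
G_t=Q-1,\qquad e^{-2G}(x^2G_{xx}+1)=Q,\qquad\zeta_t=W^2\zeta_{xx}-2Q\zeta.
\end{equation}

\begin{lem}\label{decay}
Let $\delta=m^3/10$. We have $\zeta>0$, and
\begin{equation}\label{far}
|G|+|Q-1|+\zeta\leq C_0(a/x)^\delta\quad\text{for }x\geq a(t).
\end{equation}
For each $R$ there is $c_R>0$ such that $\zeta\geq c_R$ when $x\leq Ra(t)$ and $t\geq1$.
\end{lem}

\begin{proof}
For $x\geq a$ we have $W\leq2x/m$. There $\bar q=C(a/x)^\delta$ satisfies
\[
\bar q_t-W^2\bar q_{xx}+p(1+p)\bar q\geq\big(m-2\delta m^{-2}-4\delta(1+\delta)m^{-2}\big)\bar q\geq0.
\]
For large $C$ it dominates $|q|$ at $x=a$ and at $t=0$. Comparing the bounded functions $\pm q$ with $\bar q+\gamma x$ and letting $\gamma\downarrow0$, we get $|q|\leq\bar q$. Integration in $x$ gives $|W/x-1|\leq C(a/x)^\delta$ for $x\geq a$. The bounds for $|G|$ and $|\zeta|$ follow.

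Fix $c>0$ and a point with $x_0\geq ca(t_0)$. The function $W(x_0x,t)/x_0$ solves the same equation as $W$. By \eqref{size} and \eqref{aprime}, it lies between positive constants depending on $m$ and $c$ for $\frac14\leq x\leq4$ and $\max\{t_0-1,0\}\leq t\leq t_0$. If $t_0\leq1$, its initial values are bounded in every $C^k$. Interior estimates therefore bound its derivatives near $(1,t_0)$. In particular $|Q|\leq C(m,c)$ for $x\geq ca$. Schauder estimates for the rescaled linear equation \eqref{peq}, whose initial values decay exponentially in $x_0$, give $|xq_x|\leq C(a/x)^\delta$ for $x\geq a$. This is the bound for $|Q-1|$.

Finally, $\zeta\geq\frac12$ for $x\leq m^2a/2$ by \eqref{size}. Also $\zeta(\cdot,0)>0$, and $\zeta\to0$ as $x\to\infty$ locally uniformly in $t$. The weak and strong maximum principles for \eqref{Geq} give $\zeta>0$. The parabolic Harnack inequality, applied in the variable $x/a(t_0)$ on the time interval $[t_0-1,t_0]$, carries the lower bound $\frac12$ to a bound $c_R$ on $x\leq Ra(t_0)$.
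\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $I=\int_0^\infty W^{-3}dx$, which is comparable to $L^2$. We have
\[
(W^{-3})_t=-3(pW^{-2})_x-3(p^2+1)W^{-3},\qquad\ell^{-2}=2\int_0^\infty pW^{-3}dx.
\]
Hence $I'=3\int_0^\infty(2\eta p-p^2-1)W^{-3}dx$, that is,
\begin{equation}\label{Iid}
(\log I)'=3(\eta^2-1)-\frac3I\int_0^\infty(p-\eta)^2W^{-3}dx.
\end{equation}
This proves the upper bound.

For the lower bound let $\Phi(q)=\cosh(q/\sqrt m)-1$. It is comparable to $q^2$ on the range of $q$, and $\Phi\leq m\Phi''$, $q\Phi'\geq2\Phi$. Therefore
\begin{align*}
(\Phi W^{-2})_t&=\Phi_{xx}-\Phi''q_x^2-2\Phi q_x/W+\big[2(p^2-1)\Phi-p(1+p)q\Phi'\big]W^{-2}\\
&\leq\Phi_{xx}+(m-2-2p)\Phi W^{-2}\leq\Phi_{xx}-2\Phi W^{-2}.
\end{align*}
The weight $\varphi=ax/(x+a)$ has $\varphi=0$ and $\varphi_x=1$ at $x=0$, and $\varphi_t\leq2\varphi$ by \eqref{aprime}. Multiply by $\varphi$ and integrate by parts. The terms at infinity vanish because $xq_x$ is bounded for $x\geq a$. We obtain
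\[
\int_0^t\!\!\int_0^\infty\frac{2a^2\,\Phi(q)}{(x+a)^3}\,dx\,d\tau\leq\int_0^\infty\varphi\Phi W^{-2}dx\Big|_{\tau=0}+\int_0^t\Phi(\eta-1)\leq C+C\int_0^t(\eta-1)^2.
\]
Now $W^{-3}/I$ is comparable to $a^2(x+a)^{-3}$, and $(p-\eta)^2\leq2q^2+2(\eta-1)^2$. Integrating \eqref{Iid} gives the lower bound.
\end{proof}

\section{Convergence when the geodesic curvature is asymptotically at least one}\label{secA}

If $\omega$ is a nonconstant harmonic function, then away from its critical points $|\nabla\omega|^2g=d\omega^2+d\tilde\omega^2$, where $\tilde\omega$ is a local conjugate. So one-dimensional barriers can be pulled back by $\omega$. They equal $-\infty$ at the critical points, which Lemma \ref{comp} permits. The use of comparison metrics with zeros goes back to Ahlfors \cite{Ahl}.

\begin{lem}\label{sweep}
Let $\Gamma$ be a finite union of closed arcs or components of $\partial M$. Let $\omega\in C^\infty(\Mb)$ be harmonic and nonconstant, with $|\omega|\leq1$, and $|\omega|=1$ on $\Gamma$. Suppose that $u$ is global, that $\liminf_{t\to\infty}\min_\Gamma\psi\geq1$, and that $u\to\infty$ uniformly on $\partial M\setminus\Gamma$. Then $u$ converges.
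\end{lem}

\begin{proof}
By Hopf's lemma, $|\nabla\omega|>0$ on $\Gamma$. Fix $\kappa_1\in(0,\frac\pi2)$ and $\lambda\in(\sin\kappa_1,1)$. For $0<\kappa\leq\kappa_1$ set
\[
U_\kappa=\log\frac{\lambda\kappa|\nabla\omega|}{\cos\kappa\omega}.
\]
The corresponding metric has curvature $-\lambda^{-2}<-1$, and $k=\lambda^{-1}\sin\kappa$ on $\Gamma$. Choose $t_0$ so that for $t\geq t_0$ we have $\psi\geq\lambda^{-1}\sin\kappa_1$ on $\Gamma$ and $u\geq U_{\kappa_1}$ on $\partial M\setminus\Gamma$. Choose $\kappa_0$ with $U_{\kappa_0}\leq u(\cdot,t_0)$.

For $\kappa\in[\kappa_0,\kappa_1]$, the derivative $\partial_\kappa U_\kappa=\kappa^{-1}+\omega\tan\kappa\omega$ is positive and bounded. So $E[U_{\kappa(t)}]\leq0$ if $\kappa(t)$ increases slowly from $\kappa_0$ to $\kappa_1$ and then stays constant. By Lemma \ref{comp}, for all large $t$ we have $u\geq U_{\kappa_1}\geq\log(\kappa_1\tan\kappa_1\,|\nabla\omega|)$ on $\Gamma$. Letting $\kappa_1\to\frac\pi2$ shows that $\min_\Gamma u\to\infty$, and Lemma \ref{crit} applies.
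\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(b)]
Global existence is Lemma \ref{long}(iii). For convergence we may assume that $\partial M$ is disconnected. Indeed, $H^1(M;\mathbb Z_2)\neq0$, so $M$ has a connected double cover. A connected boundary is null-homologous mod $2$, and hence lifts to two circles. Both $u$ and $u_{LN}$ lift to the cover. Now let $\omega$ be harmonic, equal to $1$ on one boundary component and to $-1$ on the others, and apply Lemma \ref{sweep} with $\Gamma=\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(c)]
Choose open arcs $J'\Subset J$ and $t_0$ such that, for $t\geq t_0$, $\psi\geq c$ on $J$ and $\psi\geq0$ on $\partial M$. Solving a Neumann problem, we find a smooth $f\leq0$ with $\Delta f=1$ and $\partial_nf\leq-1$ off $J'$. Then $E[f]\leq0$, and $k[f]\leq0$ off $J'$.

Choose $\lambda,b\in(0,1)$ with $(1+b^2)/(2\lambda b)\leq c$. The metric
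\[
g_*=4\lambda^2b^2(1-b^2|z|^2)^{-2}|dz|^2
\]
has curvature $-\lambda^{-2}$ and $k\leq c$. For $z_0\in\overline{J'}$ define $U^{z_0}_\tau$ by
\[
e^{2U_\tau^{z_0}}|dz|^2=T_\tau^*g_*,\qquad T_\tau(z)=\frac{z-z_0\tanh\tau}{1-\bar z_0z\tanh\tau}.
\]
Since $T_\tau$ is a one-parameter group, $\partial_\tau U^{z_0}_\tau$ is uniformly bounded. Also $U^{z_0}_\tau=\log|T_\tau'|+O(1)$. This is $2\tau+O(1)$ at $z_0$, and it tends uniformly to $-\infty$ on $\partial M\setminus J$. Put $\tau=\tau_0+\gamma(t-t_0)$, with $\tau_0$ large and $\gamma>0$ small. Then for $t\geq t_0$,
\[
E[U_\tau^{z_0}]\leq0,\qquad U_\tau^{z_0}(z_0)>0,\qquad U_\tau^{z_0}\leq f\ \text{ on }\partial M\setminus J.
\]

By Lemma \ref{long}(ii), a large solution lies strictly above $f$ and all the $U_\tau^{z_0}$ at time $t_0$. As long as $u\geq f$ on $\overline{J'}$, Lemma \ref{comp} gives first $u\geq f$ on $\Mb$, and then $u\geq U_\tau^{z_0}$. The latter implies $u>0\geq f$ on $\overline{J'}$. By continuity these inequalities persist. Thus $u$ is global and tends to infinity uniformly on $J'$. Apply Lemma \ref{sweep} with $\Gamma=\partial M\setminus J'$ and a nonconstant harmonic $\omega$ whose boundary values are smooth, lie in $[0,1]$, and equal $1$ on $\Gamma$.
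\end{proof}

\section{Convergence for boundary data depending only on time}\label{secC}

We transplant the cusp flow to $M$, rescaled by a factor $\mu(t)$ that solves an ordinary differential equation. This resembles the use of shifted fronts as barriers for reaction--diffusion equations \cite{FM}.

On the disk, $g_{LN}=d\rho^2+\sinh^2\rho\,d\theta^2$, and we set $s=1$. On any other surface each end is a funnel $d\rho^2+\cosh^2\rho\,d\theta^2$, $\rho>0$, and we set $s=-1$. In both cases $\xi=e^{-\rho}$ is a smooth defining function of $\partial M$, and $\partial M$ is geodesic for the metric $\xi^2g_{LN}=d\xi^2+\frac14(1-s\xi^2)^2d\theta^2$. For functions of $\xi$,
\[
\Delta_{g_{LN}}f=\xi^2(f_{\xi\xi}-j\xi f_\xi),\qquad j=\frac{2s}{1-s\xi^2}.
\]
Given a positive $C^1$ function $\mu(t)$, put
\[
\ep=\mu a,\qquad w=\mu W(\xi/\mu,t)\geq\mu\ell.
\]
From now on $G$, $\zeta$ and $Q$ are evaluated at $(\xi/\mu,t)$, so that $G=\log(\xi/w)$. For $h=h(\xi,t)$, the identities \eqref{Geq} give
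\begin{equation}\label{key}
E[u_{LN}+G+h]=-\frac{\mu'}\mu\zeta+je^{-2h}w^2(\zeta+\xi h_\xi)+\mathcal N[h],
\end{equation}
where
\[
\mathcal N[h]=h_t+(1-e^{-2h})Q-e^{-2h}w^2h_{\xi\xi}.
\]
If $h$ vanishes near $\xi=0$, then $u_{LN}+G+h$ extends to $\partial M$, and its geodesic curvature is exactly $w_\xi(0,t)=\eta(t)$.

Fix a smooth nondecreasing $\sigma$ with $\sigma=0$ on $[0,1]$ and $\sigma=1$ on $[2,\infty)$. We shall take $h=\pm F$, where
\[
F=\sigma(\xi/\ep)\big(\beta_0(t)+\beta_1(t)\xi^{2-\delta}\big).
\]

\begin{lem}\label{corr}
There are $C_1,C_2\geq1$ and $0<\beta_*\leq1/(16C_1)$, depending only on $m$, with the following property. Let $\beta_0,\beta_1$ be $C^1$ functions with values in $[0,\beta_*]$, such that $\beta_0'\geq-\beta_0$ and $\beta_1'\geq-\frac{11}4\delta\beta_1$. Then for $0<\xi\leq1$ and $t\geq1$,
\begin{gather}
\pm\mathcal N[\pm F]\geq\frac\delta{16}\beta_1\xi^{2-\delta}-C_1\Big(1+\Big|\frac{\mu'}\mu\Big|\Big)(\beta_0+\beta_1\ep^{2-\delta})\zeta,\label{N}\\
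w^2\zeta\leq C_2(\ep^\delta\xi^{2-\delta}+\ep^2\zeta),\qquad0\leq w^2\xi F_\xi\leq C_2(\beta_1\xi^{4-\delta}+\ep^2\zeta).\label{err}
\end{gather}
\end{lem}

\begin{proof}
Let $R\geq2$. For $\xi\geq R\ep$, \eqref{far} gives
\[
\pm\mathcal N[\pm F]=F_t+2F-\xi^2F_{\xi\xi}+O\big((R^{-\delta}+\beta_*)F\big).
\]
In this region
\[
F_t+2F-\xi^2F_{\xi\xi}\geq\beta_0+\big(3\delta-\delta^2-\tfrac{11}4\delta\big)\beta_1\xi^{2-\delta}\geq\tfrac\delta8F.
\]
So \eqref{N} holds there once $R$ is fixed large and $\beta_*$ is small.

For $\xi\leq R\ep$ we have $\zeta\geq c_R$ and $w\leq C\ep$. Moreover $Q$ is bounded on the support of $F$, and $|\ep'/\ep|\leq C+|\mu'/\mu|$. Hence each of $F$, $w^2|F_{\xi\xi}|$, $-F_t$ and $\beta_1\xi^{2-\delta}$ is at most $C(1+|\mu'/\mu|)(\beta_0+\beta_1\ep^{2-\delta})$. This proves \eqref{N}. Decreasing $\beta_*$ does not affect $C_1$.

For \eqref{err}, use $w\leq C\ep$ and $\zeta\geq c_2$ when $\xi\leq2\ep$. Use $w\leq C\xi$, $\sigma=1$ and \eqref{far} when $\xi\geq2\ep$.
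\end{proof}

Since $a$ may decay too fast to be used in $\beta_1$, we introduce $y(t)$ by $y'=5a^2-y$, $y(0)=a(0)^2$. By \eqref{aprime}, $(y-a^2)'\geq-(y-a^2)$. Therefore
\begin{equation}\label{y}
y\geq a^2,\qquad-y\leq y'\leq4y,\qquad y(t)+\int_0^ty=y(0)+5\int_0^ta^2.
\end{equation}
Put $\hat\ep=\mu\sqrt y\geq\ep$. Fix, in this order, constants $\xi_0\in(0,\frac12]$, $B$ and $\Lambda$ with
\[
64C_2\xi_0^2\leq\delta,\qquad B>\max\{64C_2/\delta,\ C_0/\xi_0^2\},\qquad\Lambda\geq4C_2+4C_1B.
\]
We take $\Lambda$ so large that $\Lambda\hat\ep^2\leq2$ implies $B\hat\ep^\delta\leq\beta_*$ and $2\hat\ep\leq\xi_0$. By \eqref{far}, $\Lambda\hat\ep^2\leq2$ then also implies
\begin{equation}\label{dom}
|G|+\zeta<B\hat\ep^\delta\xi^{2-\delta}\quad\text{for }\xi\geq\xi_0.
\end{equation}

\begin{prop}\label{P1}
Let $M$ be a disk and $\psi\geq\eta$ for large $t$. If $\int_0^\infty\ell^2<\infty$, then all large solutions converge.
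\end{prop}

\begin{proof}
By \eqref{y}, $y$ is bounded and integrable. By \eqref{size} and \eqref{aprime}, $\ell\to0$. Define $\mu^{-2}=\mu_0^{-2}-2\Lambda\int_0^ty$, with $\mu_0$ so small that $\mu$ is bounded and $\mu'/\mu=\Lambda\hat\ep^2\leq2$. Take $\beta_0=0$ and $\beta_1=B\hat\ep^\delta$. Since $\hat\ep'/\hat\ep\geq-\frac12$, Lemma \ref{corr} applies. Let $\underline u=u_{LN}+G-F$.

For $\xi\geq\frac12$ we have $\zeta-\xi F_\xi<0$ by \eqref{dom}. In particular the center of the disk is an admissible conical point. For $\xi\leq\frac12$ we have $je^{2F}\leq4$. So \eqref{key}--\eqref{err} give, for $t\geq1$,
\[
E[\underline u]\leq-\Lambda\hat\ep^2\zeta+4w^2\zeta-\tfrac\delta{16}B\hat\ep^\delta\xi^{2-\delta}+3C_1B\hat\ep^2\zeta\leq0.
\]
Thus $\underline u$ is a subsolution from some time $t_0$ on. By Lemma \ref{long}(ii), every large solution lies above it at $t_0$, and hence afterwards. Such a solution is global. On $\partial M$ we have $\underline u=-\log(\mu\ell)+O(1)\to\infty$, so Lemma \ref{crit} gives convergence.
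\end{proof}

The next two proofs use supersolutions $\overline u=u_{LN}+G+F$, and they start in the same way. Let $u$ be global and $\psi\leq\eta$ for large $t$. By Lemma \ref{crit} we can choose $t_0\geq1$ such that for $t\geq t_0$ we have $\psi\leq\eta$ and
\begin{equation}\label{beta0}
u-u_{LN}\leq\tfrac12\beta_0(t),\qquad\text{where }\beta_0(t):=\beta_*e^{t_0-t}.
\end{equation}
We claim that
\begin{equation}\label{start}
u\leq\overline u\ \text{ at }t=t_0,\quad\text{if }\mu(t_0)\text{ is small enough.}
\end{equation}
Indeed, by \eqref{far} there is $R\geq2$ with $G+F\geq\beta_*/2$ for $\xi\geq R\ep$. For $\xi\leq R\ep$ we have $\overline u\geq-\log\ep-C$, which exceeds $\max u(\cdot,t_0)$ when $\mu(t_0)$ is small.

\begin{prop}\label{P2}
Let $M$ be a disk and $\psi\leq\eta$ for large $t$. If there is a global solution $u$, then $\int_0^\infty\ell^2<\infty$. If moreover $\psi\leq\eta$ for all $t$ and $u_0\leq N$, then $\int_0^\infty\ell^2\leq C(m,N)$.
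\end{prop}

\begin{proof}
Take $\beta_1=0$, take $\mu(t_0)$ as in \eqref{start}, and solve
\[
\mu'/\mu=\tfrac12\mu^2\ell^2-4C_1\beta_0,\qquad\text{that is,}\qquad(\mu^{-2})'=-\ell^2+8C_1\beta_0\mu^{-2}.
\]
We have $je^{-2F}\geq1$, $w\geq\mu\ell$ and $C_1\beta_0\leq\frac1{16}$. So \eqref{key} and \eqref{N} give
\[
E[\overline u]\geq\Big(\tfrac12\mu^2\ell^2+4C_1\beta_0-C_1\beta_0\big(\tfrac54+\tfrac12\mu^2\ell^2\big)\Big)\zeta\geq0.
\]
The center is an admissible conical point, because $\zeta+\xi F_\xi>0$. Hence $u\leq\overline u\leq C-\log(\mu\ell)$ as long as $\mu$ is finite. Since $u$ is global, $\mu^{-2}$ never reaches $0$. As $\int_{t_0}^\infty8C_1\beta_0\leq\frac12$, this forces $\int_{t_0}^\infty\ell^2\leq e^{1/2}\mu(t_0)^{-2}$.

Under the additional hypotheses, $t_0$ and $\mu(t_0)$ depend only on $m$ and $N$, by Lemmas \ref{crit} and \ref{long}(i) and by \eqref{aprime}. The integral over $[0,t_0]$ is also bounded by \eqref{aprime}.
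\end{proof}

\begin{prop}\label{P3}
Suppose that $M$ is not a disk, $\psi\leq\eta$ for large $t$, and $u$ is global. Then $e^{2u}\leq CZ(t)$ on the collar $\{\xi\leq\xi_0\}$.
\end{prop}

\begin{proof}
Take $\beta_1=B\hat\ep^\delta$ and solve
\[
\mu'/\mu=-\Lambda\hat\ep^2-4C_1\beta_0,\qquad\text{that is,}\qquad(\mu^{-2})'=2\Lambda y+8C_1\beta_0\mu^{-2}.
\]
By \eqref{y}, $\mu^{-2}-\frac12\Lambda y$ is nondecreasing. So if $\mu(t_0)$ is small, then $\Lambda\hat\ep^2\leq2$ for all $t\geq t_0$. It follows that $|\mu'/\mu|\leq\frac94$ and $\hat\ep'/\hat\ep\geq-\frac{11}4$, and Lemma \ref{corr} applies. Since $j\geq-2$, on the collar we get
\[
E[\overline u]\geq(\Lambda-4C_2-4C_1B)\hat\ep^2\zeta+\Big(\frac\delta{16}-\frac{2C_2}B-2C_2\xi_0^2\Big)\beta_1\xi^{2-\delta}\geq0.
\]
On $\{\xi=\xi_0\}$ we have $\overline u\geq u_{LN}+\beta_0\geq u$, by \eqref{dom} and \eqref{beta0}. With \eqref{start}, Lemma \ref{comp} gives $u\leq\overline u\leq C-\log(\mu\ell)$. Finally, $\mu^{-2}\leq C(1+\int_0^t\ell^2)$ by \eqref{y} and the integrability of $\beta_0$.
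\end{proof}

\begin{prop}\label{P4}
Suppose that $M$ is not a disk, $\psi\geq\eta$ for large $t$, and $u$ is global. Then $e^{2u}\geq C^{-1}Z(t)$ on $\partial M$.
\end{prop}

\begin{proof}
As in Section \ref{secA}, we may assume that $\partial M$ is disconnected. Let $\omega$ be harmonic, equal to $0$ on a given component $\Gamma$ and to $1$ on the others. In this proof put $\xi=\tan\kappa\omega$, where $0<\kappa<\frac\pi4$, and $\mu^{-2}=1+2\int_0^t\ell^2$. By \eqref{size} and \eqref{aprime}, $\mu\ell$ is bounded.

Away from the critical points of $\omega$, the metric $g_\kappa=4\kappa^2\sin^{-2}(2\kappa\omega)|\nabla\omega|^2g$ is locally $d\rho^2+\cosh^2\rho\,d\theta^2$, with $e^{-\rho}=\xi$. So \eqref{key}, with $s=-1$ and $h=0$, applies to $e^{2G}g_\kappa=w^{-2}|\nabla\xi|^2g$. It gives
\[
E=\Big(\mu^2\ell^2-\frac{2w^2}{1+\xi^2}\Big)\zeta\leq0.
\]
This metric has $k=\eta$ on $\Gamma$. On the other components
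\[
k=w\sin2\kappa-w_\xi\leq(\mu\ell+1/m)\sin2\kappa-m,
\]
which is negative for small $\kappa$. Fix $t_0$ with $\psi\geq\eta$ for $t\geq t_0$. For small $\kappa$ the metric also lies below $e^{2u}g$ at time $t_0$. Lemma \ref{comp} then gives $e^u\geq\kappa|\nabla\omega|/(\mu\ell)$ on $\Gamma$ for $t\geq t_0$, and $|\nabla\omega|>0$ on $\Gamma$ by Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (a) follows from Propositions \ref{P1} and \ref{P2}. The estimate in (b) follows from Propositions \ref{P3} and \ref{P4}. If $Z\to\infty$, Lemma \ref{crit} gives convergence. If $Z$ is bounded along a sequence $t_i\to\infty$, then by Proposition \ref{P3} the functions $u(\cdot,t_i)$ are uniformly bounded above on a collar. So they cannot tend to $u_{LN}$.
\end{proof}

\section{The disk with geodesic curvature tending to one}\label{secD}

We begin with a Harnack-type lemma. It uses Aleksandrov reflection, as Bartz, Struwe and Ye \cite{BSY} did on the sphere.

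\begin{lem}\label{harnack}
Let $u$ be a global solution on the disk, with $\psi=\psi(t)\geq\frac12$ for $t\geq t_0$. If $\max_{\Mb}u\to\infty$, then $\min_{\partial M}u\to\infty$.
\end{lem}

\begin{proof}
Let $z\mapsto z^*$ be the inversion in a circle $|z-c|=r$ orthogonal to $\partial M$. Then $u^*(z,t)=u(z^*,t)+2\log\lambda$, where $\lambda=r/|z-c|$, is a solution for $t\geq t_0$ with the same $\psi$. On the cap $\{\lambda\geq1\}$ we have $|z-z^*|=r(\lambda-\lambda^{-1})$. Hence, for all sufficiently small $r$,
\[
u(z,t_0)-u(z^*,t_0)\leq C\min\{r(\lambda-\lambda^{-1}),1\}\leq2\log\lambda.
\]
By Lemma \ref{comp}, $u\leq u^*$ on the cap for all $t\geq t_0$. In terms of $v=u-u_{LN}$, there is therefore $d>0$ with the following property: $v(z)\leq v(z^*)$ whenever the mirror is a geodesic at hyperbolic distance at least $d$ from $0$ that separates $z$ from $0$.

If $\rho(z')=\rho(z)+2d$, then by the triangle inequality the bisector of $z$ and $z'$ has distance at least $d$ from $0$. It separates $z'$ from $0$, so $v(z')\leq v(z)$. Since $u_{LN}=\log(1+\cosh\rho)$, we get, with $\xi=e^{-\rho}$,
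\begin{equation}\label{refl}
u(z',t)-u(z,t)\leq2d\quad\text{if }\xi(z')=e^{-2d}\xi(z).
\end{equation}
By continuity this includes all pairs of boundary points.

Let $\Psi$ be a smooth function with $\Psi(y)\geq y$ and $0\leq\Psi'\leq1$, constant for $y\leq\log4$. For $\gamma>0$ and $t_1>t_0$ consider
\[
H=u(z',t)-\Psi(u(z,t))-\gamma(t-t_0)
\]
on the compact set $\{\xi(z')\geq e^{-2d}\xi(z)\}\times[t_0,t_1]$. Suppose that its maximum exceeds $2d$ and is attained at some $t>t_0$. By \eqref{refl} the constraint is strict there. So $z'$ is an interior local maximum of $u$, and $u_t(z')\leq-1$.

If $\Psi'(u(z))>0$, then $z$ is a local minimum of $u$ in $\Mb$ and $u(z)>\log4$. The point $z$ cannot lie on $\partial M$, where we would have $\partial_nu=\psi e^u-1>0$. So $u_t(z)\geq-1$. In all cases $H_t\leq-1+\Psi'-\gamma<0$, a contradiction.

Letting $\gamma\to0$ and taking $z\in\partial M$, we obtain $\max_{\Mb}u\leq\Psi(\min_{\partial M}u)+C$ for $t\geq t_0$.
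\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
(a) Let $u$ be global. By Lemmas \ref{harnack} and \ref{crit}, it suffices to show that $\max_{\Mb}u\to\infty$. Suppose that $u(\cdot,t_i)\leq N$ with $t_i\to\infty$, and let $\gamma\in(0,1)$. For large $i$, Proposition \ref{P2} applies to $u(\cdot,t_i+\cdot)$ with $\eta\equiv1+\gamma$ and $m=\frac12$. Together with Theorem \ref{thmB} it gives $\int_0^\infty e^{-9\gamma t}dt\leq C(N)$. This is false for small $\gamma$.

(b) Choose $\eta$ satisfying \eqref{eta} and equal to $\psi$ for large $t$. By Theorem \ref{thmB}, $L^2$ is comparable to $\exp(6\int_0^t(\psi-1))$. Now apply Theorem \ref{thmC}(a).

(c) If $\max b<\frac16$, then $\psi\leq\eta:=1+\frac1{6(1+t)}$ for large $t$. By Theorem \ref{thmB}, $L^2$ is comparable to $1+t$. So no solution is global, by Proposition \ref{P2}.

Now let $\max b>\frac16$. We first choose a defining function adapted to $b$. Let $r=2e^{-\rho}$, so that $r^2g_{LN}=dr^2+(1-r^2/4)^2d\theta^2$. Given $\phi\in C^\infty(\partial M)$, solve near $\partial M$ the noncharacteristic equation $2f_r+r|\nabla f|^2=0$, $f|_{\partial M}=\phi$, in this metric. For the rest of the proof $\xi=re^f$ is the resulting geodesic defining function, as in \cite{GL}. The metric $\hat g=\xi^2g_{LN}$ has geodesic boundary, and $|\nabla\xi|_{\hat g}=1$. Since $\xi^{-2}\hat g$ is hyperbolic, $\hat\Delta\xi=-\hat K\xi$, where $\hat K=K_{\hat g}$. On $\partial M$ we have $f_r=0$ and $f_{rr}=-\frac12\phi'^2$, and so
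\[
\hat K|_{\partial M}=e^{-2\phi}\big(\tfrac12-\phi''+\tfrac12\phi'^2\big).
\]

We can arrange that $\hat K<b_1:=b-\frac16$ on $\partial M$. Start from $\phi$ with $|\phi|,|\phi'|\leq1$, $\phi''\geq-1$, and $\phi''(0)$ very large. Then $\hat K\leq2e^2$ on $\partial M$, and $\hat K$ is very negative at $\theta=0$. Adding a constant to $\phi$, we obtain $\hat K<\frac12\max b_1$ on $\partial M$ and $\hat K<\min b_1$ on some arc. Finally, pull $\xi$ back by an automorphism of the disk that maps $\{b_1\leq\frac12\max b_1\}$ into that arc. Fix $\gamma>0$ with $\frac16+\hat K+2\gamma\leq b$ on $\partial M$.

Now put $\ep=t^{-1/2}$, $X=\xi+\ep$ and $w=X+h$, where
\[
h=\tfrac16\ep^3\log(X/\ep)+\tfrac12(\hat K+\gamma)\ep X^2+B\ep X^{5/2}
\]
and $B>0$ is to be chosen. By \eqref{Ew}, the metric $w^{-2}\hat g$ has
\[
E=-w_t/w+\hat Kw(\ep+h)+w\hat\Delta h-2h_\xi-|\nabla h|^2.
\]
Below, only the constants in $O_B$ depend on $B$. Since $\ep\leq X$, we have $|\nabla^ih|=O_B(\ep X^{2-i})$ for $i\leq2$, and $h_t=O_B(\ep^3X^2)$. Moreover,
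\begin{align*}
-w_t/w&=\frac{\ep^3}{2X}+O_B(\ep^3X),\\
Xh_{\xi\xi}-2h_\xi&=-\frac{\ep^3}{2X}-(\hat K+\gamma)\ep X-\tfrac54B\ep X^{3/2}+O(\ep X^2),\\
X(\hat\Delta h-h_{\xi\xi})+\hat KXh&=O(\ep X^3+B\ep X^{7/2}).
\end{align*}
The remaining terms of $E$ are $\hat K\ep X+O_B(\ep^2X^2)$. Therefore
\[
E=-\ep X\Big(\gamma+\tfrac54BX^{1/2}+O(X+BX^{3/2})+O_B(\ep)\Big).
\]
So there is $\xi_1>0$, independent of $B$, such that $E\leq0$ on $\{\xi\leq\xi_1\}$ for large $t$. On $\partial M$, for large $t$,
\[
k=w_\xi=1+\big(\tfrac16+\hat K+\gamma+o(1)\big)/t\leq\psi.
\]

It remains to extend this subsolution to the whole disk. Write $w^{-2}\hat g=e^{2v}g_{LN}$. For $\xi_1/2\leq\xi\leq\xi_1$,
\[
v=-\ep\big(\xi^{-1}+\tfrac12(\hat K+\gamma)\xi+B\xi^{3/2}+o(1)\big).
\]
If $B$ is large, there is $D>0$ such that, for large $t$, $v>-D\ep$ on $\{\xi=\xi_1/2\}$ and $v<-D\ep$ on $\{\xi=\xi_1\}$. Also $E[u_{LN}-D\ep]=\frac12D\ep^3+1-e^{2D\ep}\leq0$ for $t\geq1$. Let $\underline u-u_{LN}$ equal $v$ for $\xi\leq\xi_1/2$, equal $\max\{v,-D\ep\}$ for $\xi_1/2\leq\xi\leq\xi_1$, and equal $-D\ep$ elsewhere. Then $\underline u$ is a subsolution for large $t$, and $\underline u=\frac12\log t+O(1)$ on $\partial M$. By Lemmas \ref{long}(ii), \ref{comp} and \ref{crit}, all large solutions converge.
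\end{proof}

\section{Discussion and open problems}\label{secopen}

Propositions \ref{P1}--\ref{P4} use only one-sided bounds on $\psi$. For data depending on the point, any admissible $\eta\leq\min_{\partial M}\psi$ therefore gives a sufficient condition, and any admissible $\eta\geq\max_{\partial M}\psi$ gives a necessary one. We have not obtained an exact criterion for arbitrary $\psi(z,t)\to1$ on the disk. Theorem \ref{thmD}(c) shows that it cannot be expressed through the minimum or the mean of $\psi$ alone. At $\max b=\frac16$ both alternatives occur: by Theorem \ref{thmD}(b), data $\psi(t)$ equal to $1+\frac1{6t}+\frac c{t\log t}$ for large $t$ admit convergent solutions exactly when $c>\frac16$.

On the disk we also do not describe the threshold between small and large initial data. For $\psi=\psi(t)\to1$, Theorem \ref{thmD}(a) shows that no third behavior occurs there. Finally, it would be interesting to find the counterpart of the constant $\frac16$ for the Yamabe flow with prescribed boundary mean curvature proposed in \cite[Section 7]{Li1}.

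\end{document}
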